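# Distance Coverage by Spanning Trees in Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an $n$-point metric and integers $k$ and $\ell<\lceil n/2\rceil$, Distance Coverage by Trees asks whether $\ell$ spanning trees can together preserve at least $\ell(n-1)+k$ pairwise distances exactly. Agrawal, Fomin, Golovach, Saurabh, and Simonov introduced this problem and solved it in time $k^{O(k^8)}n^{O(1)}$.

We give a deterministic algorithm running in time $2^{O(k)}n^{O(1)}$, for all metrics and all admissible $\ell$. This is optimal: under the Exponential Time Hypothesis there is no $2^{o(k)}n^{O(1)}$-time algorithm, even for one tree on integer points in the Euclidean plane. The algorithm rests on a structural theorem stating that, in a suitable solution, the surplus $k$ is certified by $O(k)$ tree edges in total.

## 1 Introduction

A tree cover replaces a metric by a few trees and lets each pair of points use the tree that serves it best. If the number of trees is fixed and no distortion is allowed, some pairs will usually be left unserved. The task is then to serve as many as possible.

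Let $(X,d)$ be a metric space with $n$ points, and let $K_X$ be the complete graph on $X$ with edge lengths $d$. A spanning tree $T$ of $K_X$ *preserves* a pair $\{x,y\}$ if its $x$–$y$ path has length $d(x,y)$. For $\ell<\lceil n/2\rceil$, the graph $K_X$ has $\ell$ edge-disjoint spanning trees [13, 16], whose edges alone give $\ell(n-1)$ preserved pairs. Agrawal et al. [1] proposed to parameterize by the surplus over this number.

> **Distance Coverage by Trees (DCT)**
>
> *Input:* An $n$-point metric space $(X,d)$ and integers $k\ge0$ and $1\le\ell<\lceil n/2\rceil$.
>
> *Question:* Are there $\ell$ spanning trees of $K_X$ such that at least $\ell(n-1)+k$ pairs are preserved by one or more of them?

Their main algorithmic result is that DCT can be solved in time $2^{k^{O(1)}}n^{O(1)}$. The bound given by their proof is $k^{O(k^8)}n^{O(1)}$, or $k^{O(k^4)}n^{O(1)}$ when $n>14k^4$. We know of no faster algorithm.

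**Our results.** We determine the dependence on $k$ up to a constant factor in the exponent.

**Theorem 1.1.** *DCT can be solved deterministically in time $2^{O(k)}n^{O(1)}$.*

The constants are absolute, so $\ell$ is part of the input, and $n$ may be smaller than $k$. As in [1], the algorithm reads the metric only by testing equalities $d(x,z)+d(z,y)=d(x,y)$.

The matching lower bound assumes the Exponential Time Hypothesis (ETH) [10]. It holds in the plane.

**Theorem 1.2.** *Unless ETH fails, DCT cannot be solved in time $2^{o(k)}n^{O(1)}$, even if $\ell=1$ and $X$ is a set of points in the Euclidean plane with polynomially bounded integer coordinates.*

For general metrics, this lower bound already follows by applying the reduction of [1, Theorem 1.3] to sets of size three. The planar reduction of [1] produces a parameter cubic in the size of its input, and ours produces a linear one.

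### 1.1 Related work

**Exact preservation.** Exact tree covers were studied by Gupta, Kumar, and Rastogi [9]. Yallouz et al. [17] considered maximizing the number of demand pairs preserved by one spanning tree of a graph. Simonov, Soheil, and Verma [15] studied the parameterized complexity of minimum distance preservers. The closest work is [1], which also gives a polynomial kernel for rational strictly convex metrics and a kernel lower bound for general metrics. We take from it the use of witnesses, the plan of finding small forests and extending them by tree packing, and the row-and-column encoding in the plane.

**Techniques.** We use matroid union [14] and color coding [2, 12]. Lemma 3.5 is proved by the maximum entropy method, which grew out of the copy lemma of Zhang and Yeung [18]; see Csirmaz [7]. Benjamini and Tzalik [3] applied entropy to a different question about shortest paths, namely counting them.

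### 1.2 Technical overview

**Completing forests.** The extension lemma of [1] reserves fewer than $n/2$ pairs, so it needs $n$ to be large compared with $k$. Ours works for $k$ up to a small constant times $n^2$. It requires that the forests attach every heavily used point to a lightly used one. Beyond this, only counting conditions remain, and a dynamic program can track them.

**A core of linear size.** Different trees may share edges. A surplus of $k$ can therefore be the difference between a large number of preserved non-edges and a large number of repeated edges. We show that a suitable solution has only $O(k)$ of each. If it had more, we could either shorten it locally or rearrange its two-edge shortest paths into a small solution.

**Long paths.** Even $O(k)$ preserved pairs could have paths of superlinear total length. We exclude this with an entropy inequality: $M$ edge-disjoint shortest paths with three edges force $\Omega(M)$ distinct pairs to be joined by two-edge shortest paths.

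**The algorithm.** We color the $O(k)$ relevant points and pairs, and build trees by joining rooted subtrees. The pairs preserved across a join depend on only $O(k)$ points determined by the two roots.

### 1.3 Organization of the paper

Section 2 fixes notation. Section 3 contains the structural results. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. Section 6 lists open problems.

## 2 Preliminaries

**Geodesics.** We identify pairs of points with edges of $K_X$. A *geodesic* is a walk whose length equals the distance between its ends. Distinct points have positive distance, so a geodesic is a path. By the triangle inequality, every subsequence of a geodesic is a geodesic. A *cherry* is a two-edge geodesic $xzy$, and $z$ is its *witness*.

**Families.** Forests are subgraphs of $K_X$ and may be empty or non-spanning. We write $P(F)$ for the set of pairs joined by a geodesic in the forest $F$, so $E(F)\subseteq P(F)$. A *family* is an $\ell$-tuple $\mathcal F=(F_1,\dots,F_\ell)$ of forests, and we put
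$$P(\mathcal F)=\bigcup_iP(F_i),\qquad E(\mathcal F)=\bigcup_iE(F_i),\qquad \|\mathcal F\|=\sum_i|E(F_i)|.$$

Given a family $\mathcal T$ of spanning trees, we choose for each pair of $E(\mathcal T)$ one tree containing it as its *owner*. Its occurrences in the other trees are *copies*. The number of copies is $\ell(n-1)-|E(\mathcal T)|$.

**Definition 2.1 (Cores).** A *core* is a triple $(\mathcal T,\mathcal F,L)$ in which $\mathcal T$ is a family of spanning trees, $F_i\subseteq T_i$ for all $i$, $L\subseteq P(\mathcal F)$, and
$$|L\cup E(\mathcal T)|\ge \ell(n-1)+k.$$
Its *size* is $\|\mathcal F\|+|L|$.

An instance is a yes-instance exactly when it has a core. We use two standard results.

**Theorem 2.2 (Matroid union; see [14, Chapter 42]).** *Let $M_1,\dots,M_\ell$ be matroids on a set $E$, with rank functions $r_1,\dots,r_\ell$. The maximum total size of pairwise disjoint sets $I_1,\dots,I_\ell$, with $I_i$ independent in $M_i$, equals*
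$$\min_{A\subseteq E}\Big(|E\setminus A|+\sum_i r_i(A)\Big).$$

**Theorem 2.3 (Perfect hashing [12]).** *For $N\ge q$, one can construct in time $2^{O(q)}N^{O(1)}$ a list of maps $[N]\to[q]$ such that every set of at most $q$ elements is mapped injectively by one of them.*

## 3 Structural results

Put $\kappa=10^6$ and $C=10^4\kappa$. Throughout this section we assume
$$1\le k\le\binom n2-\ell(n-1)\qquad\text{and}\qquad n^2\ge2000\,Ck.\tag{1}$$
The remaining instances are easy and are treated in Section 4. Recall also that $\ell\le(n-1)/2$.

### 3.1 Completing forests

**Definition 3.1 (Certificates).** Let $\mathcal F$ be a family, $L\subseteq P(\mathcal F)$, $Z\subseteq X$, and $W=X\setminus Z$. The triple $(\mathcal F,L,Z)$ is a *certificate* if the following hold.

- **(C1)** $|L|\ge\|\mathcal F\|+k$.
- **(C2)** $\big|L\cup\binom W2\big|\ge\ell(n-1)+k$.
- **(C3)** Every $F_i$ contains all points of $Z$, and every component of $F_i$ meets $W$.
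- **(C4)** $|Z|\le n/11$, and each point of $W$ lies in at most $n/11$ pairs of $L$ and in at most $n/11$ of the forests.

For $Z=\emptyset$, condition (C2) follows from (1) and condition (C3) is trivial.

**Lemma 3.2.** *If $(\mathcal F,L,Z)$ is a certificate, then there is a core of size at most $2|L|$.*

*Proof.* Put $\lambda=n/11$, $E_0=\binom W2\setminus L$, and $m=\ell(n-1)-\|\mathcal F\|$. Let $M_i$ be the graphic matroid of $K_X$ with $E(F_i)$ contracted, restricted to $E_0$. Pairs of $E_0\cap E(F_i)$ are regarded as loops. Thus $r_i(A)$ is the drop in the number of components when $A$ is added to the graph $(X,E(F_i))$. We show that every $A\subseteq E_0$ satisfies
$$|E_0\setminus A|+\sum_ir_i(A)\ge\min\{|E_0|,m\}.\tag{2}$$
Let $W_1,\dots,W_p$ be the components of the graph $(W,A)$, where $W_1$ is a largest one, and let $b=|W_1|$.

*Case 1: $b\le\ell-\lambda$.* Let $U$ be the set of endpoints of $A$. Each point of $U\setminus V(F_i)$ is a singleton component that $A$ merges with another component. Hence $r_i(A)\ge|U\setminus V(F_i)|/2$. By (C4),
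$$\sum_ir_i(A)\ge|U|(\ell-\lambda)/2\ge|U|b/2\ge|A|,$$
and (2) follows.

*Case 2: $b>\ell-\lambda$.* By (C3), the graph $(X,E(F_i)\cup A)$ has at most $p$ components. Hence $\sum_ir_i(A)\ge m-\ell(p-1)$. It suffices to find $\ell(p-1)$ pairs of $E_0$ that join different sets $W_j$.

If such a pair has an end in $W_1$, charge $1$ to its other end. Otherwise charge $1/2$ to each end. By (C4), a point of $W_j$ with $j\ge2$ receives at least
$$b+\frac{|W|-b-|W_j|}2-\lambda\ \ge\ \frac{n-3\lambda+b-|W_j|}2 .$$
If $|W_j|\ge2$, then $W_j$ receives at least $n-3\lambda\ge\ell$. If $|W_j|=1$ and $b\ge3\lambda$, it receives at least $(n-1)/2\ge\ell$. If $|W_j|=1$ and $b<3\lambda$, it receives at least $(n-3\lambda)/2=4\lambda>b+\lambda>\ell$. This proves (2).

By Theorem 2.2, we can add $\min\{|E_0|,m\}$ distinct pairs of $E_0$ to the forests without creating a cycle. Extend the resulting forests arbitrarily to a family $\mathcal T$ of spanning trees. Then
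$$|L\cup E(\mathcal T)|\ge\min\{|L|+|E_0|,\ |L|+m\}\ge\ell(n-1)+k$$
by (C2) and (C1). So $(\mathcal T,\mathcal F,L)$ is a core, and its size is at most $2|L|$ by (C1). ∎

### 3.2 Two win conditions

**Lemma 3.3.** *Let $c$ be a positive integer, and let $\mathcal C$ be a set of at least $c\kappa k$ cherries $xzy$ with pairwise distinct end pairs $\{x,y\}$. Suppose that one of the following holds.*

- ***(A)*** *For each point $v$, the cherries having $v$ as an end use at most $c\ell$ distinct witnesses.*
- ***(B)*** *The first edges $xz$ are pairwise distinct, and each point is the first point of at most $c\ell$ cherries and the witness of at most $c\ell$ cherries.*

*Then there is a core of size at most $6k$.*

*Proof.* Choose disjoint sets $Y_0,Y_1,Y_2\subseteq X$ of size $\lfloor n/33\rfloor$ uniformly at random.

- In case (A), retain $xzy$ if $z\in Y_1$ and $x,y\in Y_2$. Give it the arcs $x\to z$ and $y\to z$ and the *label* $z$.
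- In case (B), retain $xzy$ if $x\in Y_2$, $z\in Y_1$, and $y\in Y_0$. Give it the arcs $x\to z$ and $z\to y$ and the label $(z,y)$.

By (1), $\lfloor n/33\rfloor-1\ge n/40$, so each cherry is retained with probability at least $40^{-3}$.

In both cases, all retained cherries that use a given arc have the same label, which we call the label of the arc. Each point is the tail of at most $c\ell$ arcs, and these arcs have distinct labels.

Color the labels independently and uniformly from $[4c\ell]$. Arcs and cherries inherit the colors of their labels. A retained cherry *survives* if its color lies in $[\ell]$ and neither of its arcs has the same color as another arc with the same tail. There are at most $2c\ell$ competing arcs, and their labels differ from that of the cherry. A retained cherry therefore survives with probability at least $\frac1{4c}\cdot\frac12$. Since $8\cdot40^3<\kappa$, some outcome has at least $k$ survivors.

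Take exactly $k$ survivors, and let $G_i$ be the union of those of color $i$. Every arc goes from some $Y_j$ to $Y_{j-1}$, and each point has at most one outgoing arc in $G_i$. Hence $G_i$ is a forest. The forests are edge-disjoint. No end pair is one of their edges, because end pairs join $Y_2$ to $Y_2$ or to $Y_0$.

Let $L$ consist of $E(\mathcal G)$ and the $k$ end pairs. Then $|L|=\|\mathcal G\|+k\le3k$. Only points of $Y_0\cup Y_1\cup Y_2$ are used, and there are at most $n/11$ of them. Together with edge-disjointness, this gives (C4). So $(\mathcal G,L,\emptyset)$ is a certificate, and Lemma 3.2 applies. ∎

**Lemma 3.4.** *Let $\ell\le n/200$. Suppose that a family $\mathcal G$ and a set $L\subseteq P(\mathcal G)$ satisfy $\|\mathcal G\|+k\le\frac78|L|$ and $|L|\le Ck/2$. Then there is a core of size at most $Ck$.*

*Proof.* Let $Z$ be the set of points lying in more than $n/11$ pairs of $L$. Then $|Z|\le22|L|/n\le n/11$ by (1). Fix $w\in W=X\setminus Z$. Add the points of $Z\cup\{w\}$ to each forest, and join each component contained in $Z$ to $w$ by an edge.

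This adds at most $\ell|Z|\le|L|/8$ edges, so (C1) and (C3) hold for the new family. Condition (C4) holds because $\ell\le n/11$. Finally, $\binom{|W|}2\ge n^2/3\ge\ell(n-1)+k$, which gives (C2). Now apply Lemma 3.2. ∎

### 3.3 Disjoint geodesics

In the next lemma, many geodesics may pass through the same two points, so one cannot simply count their subpaths.

**Lemma 3.5.** *Let $G$ be a subgraph of $K_X$ containing $M$ geodesics $v_1v_2v_3v_4$ whose first edges are pairwise distinct and whose last edges are pairwise distinct. Then at least $M/2$ pairs are joined by a cherry of $G$.*

*Proof.* Assume $M\ge1$. Let $\Omega$ be the set of all three-edge geodesics of $G$, viewed as ordered quadruples. Consider the distributions of a random $(V_1,V_2,V_3,V_4)\in\Omega$ for which $(V_1,V_2)$ is uniform on the $M$ given first edges and $(V_3,V_4)$ is uniform on the $M$ given last edges. They form a nonempty compact set. Choose one of maximum Shannon entropy. Write $h_{13}$ for the entropy of $(V_1,V_3)$, and similarly for other index sets.

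If $v_1v_2v_3v_4$ and $v_1v_2'v_3v_4'$ lie in $\Omega$, then so does $v_1v_2v_3v_4'$. Indeed, its length is $d(v_1,v_3)+d(v_3,v_4')=d(v_1,v_4')$.

Now sample $(V_1,V_3)$, and then sample $V_2$ and $V_4$ independently from their conditional distributions. The result lies in $\Omega$ and has the required marginals. Its entropy is $h_{123}+h_{134}-h_{13}$, so maximality gives
$$h_{1234}\ge h_{123}+h_{134}-h_{13}.$$
Symmetrically, conditioning on $(V_2,V_4)$ gives
$$h_{1234}\ge h_{124}+h_{234}-h_{24}.$$
Adding these inequalities and using the submodularity of entropy, we obtain
$$h_{13}+h_{24}\ge(h_{123}+h_{124}-h_{1234})+(h_{134}+h_{234}-h_{1234})\ge h_{12}+h_{34}=2\log M.$$
Hence $(V_1,V_3)$ or $(V_2,V_4)$ takes at least $M$ values. Each value is an ordered pair joined by a cherry of $G$. ∎

### 3.4 Small cores and certificates

We can now prove the main structural result.

**Theorem 3.6.** *Every yes-instance satisfying (1) has a core of size at most $Ck$.*

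*Proof.* Let $(\mathcal T,\mathcal F,S)$ be a core of minimum size, and suppose that its size exceeds $Ck$. Then the hypotheses of Lemmas 3.3 and 3.4 can never be met.

By minimality, $S\cap E(\mathcal T)=\emptyset$. Assign each pair of $S$ to one forest that preserves it, and call its path in that forest a *route*. A route has at least two edges. By minimality, every edge of $F_i$ lies on a route assigned to $F_i$. Delete the isolated vertices of the forests.

Root each $T_i$ arbitrarily. A *node* is a point together with an index $i$. Parents and ancestors refer to $T_i$, and $p(u)$ is the parent of $u$. The two end nodes of a route are *partners*. We define two sets of nodes.

- $Q$ consists of the nodes having a partner that is not their ancestor.
- $R$ consists of the nodes $u\notin Q$ that have at least two partners, or that have exactly one partner and whose edge $up(u)$ is owned by their tree.

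**Claim 3.7.** $|Q|<4\kappa k$.

*Proof.* For each $u\in Q$, choose a partner $w$ that is not an ancestor of $u$. The route from $u$ enters $w$ from $p(w)$, and $p(w)\ne u$. So $u\,p(w)\,w$ is a cherry. Each pair of $S$ is chosen at most twice, so we can keep at least $|Q|/2$ cherries with distinct end pairs.

For each index $i$, a point $v$ is an end of these cherries with at most two witnesses: the one for its own choice, and its parent in $T_i$. Thus (A) holds with $c=2$, and Lemma 3.3 gives $|Q|/2<2\kappa k$. ∎

**Claim 3.8.** *We have $|R|<200\kappa k$. If $\ell>n/200$, then also $|S|<200\kappa k$.*

*Proof.* Suppose that $\ell>n/200$. Choose one cherry for each pair of $S$. There are at most $n<200\ell$ witnesses in total, so (A) holds with $c=200$. Hence $|S|<200\kappa k$. Each node of $R$ is the lower end of its own route, so $|R|\le|S|$.

Now let $\ell\le n/200$, and suppose that $R$ has a subset $R'$ of size $r=20\kappa k$. All partners of a node $u\in R'$ are its ancestors. If $u$ has at least two partners, choose two of them, and let $z_u$ be the nearer and $w_u$ the farther. Otherwise let $z_u=p(u)$, and let $w_u$ be the partner of $u$.

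In both cases $uz_uw_u$ is a cherry and $w_u\in Q$. The $2r$ pairs $uz_u$ and $uw_u$ are all distinct. Indeed, each of them determines its tree, by assignment or ownership, and $u$ is its lower end in that tree.

Let $J$ be the set of nodes $z_u$ with $u\in R'$. If $|J|\ge r/2$, keep one cherry for each node of $J$. These cherries satisfy (B) with $c=1$, so Lemma 3.3 gives a contradiction.

If $|J|<r/2$, let $G_i$ be the forest on the nodes of $Q\cup J\cup R'$ with index $i$, obtained by joining each of them to its nearest proper ancestor in this set, if there is one. The path from $u$ to $w_u$ in $G_i$ is a subsequence of their route and passes through $z_u$. So $\mathcal G$ preserves all the $2r$ pairs above. Moreover,
$$\|\mathcal G\|+k\le|Q|+|J|+r+k\le\tfrac74r=\tfrac78\cdot2r.$$
Now Lemma 3.4 gives a contradiction. ∎

**Claim 3.9.** *Let $u\notin Q\cup R$ be a node of $F_i$ with at most one child in $F_i$. Then $up(u)\in E(F_i)$, the node $u$ has a child $u'$ in $F_i$, and $T_i$ owns at least one of the edges $u'u$ and $up(u)$.*

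*Proof.* The node $u$ lies on a route. If no edge of $F_i$ joined $u$ to a parent, this route would join $u$ to a descendant, and $u$ would belong to $Q$. Hence $up(u)\in E(F_i)$.

Suppose that the rest of the claim fails. If $u$ has no child in $F_i$, then $u$ has a partner, and $up(u)$ is a copy because $u\notin R$. If $u$ has a child $u'$ in $F_i$, then both $u'u$ and $up(u)$ are copies. In either case $u$ has at most one partner, and that partner is an ancestor. We modify the core as follows.

1. If $u'$ exists, replace $u'u$ by $u'p(u)$ in both $T_i$ and $F_i$.
2. Delete $u$ from $F_i$.
3. If $u$ has a partner $w$, replace $up(u)$ by $uw$ in $T_i$, and delete $uw$ from $S$.

The new parent of every node is one of its former proper ancestors. So $T_i$ remains a spanning tree, and it still contains $F_i$. Every remaining route of $F_i$ through $u$ used $u',u,p(u)$ consecutively, and it is replaced by a subsequence. So the remaining pairs of $S$ are still preserved.

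Only copies were removed from $T_i$, and a pair deleted from $S$ has become an edge. Hence $S\cup E(\mathcal T)$ loses no element. We obtain a core in which $\|\mathcal F\|$ has dropped by one, contradicting minimality. ∎

**Claim 3.10.** $\|\mathcal F\|<2472\kappa k$.

*Proof.* Let $K$ consist of $Q\cup R$ and all nodes with at least two children in their forest. By Claim 3.9, every node of a forest with no child in that forest lies in $Q\cup R$. A rooted forest has no more branching nodes than childless nodes, so
$$|K|\le2(|Q|+|R|)<408\kappa k.$$

By Claim 3.9, every other node of a forest has a parent and exactly one child in it. The edges of the forests therefore split into at most $|K|$ *segments*, each running from a node of $K$ up to the next node of $K$.

Every segment is a geodesic. To see this, take a route containing its lowest edge. Followed upward, this route cannot end at an internal node of the segment, since that node would lie in $Q$. Internal nodes have degree two in $F_i$, so the route contains the whole segment.

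From a segment with $t$ edges, take $\lfloor(t-1)/6\rfloor\ge t/6-1$ disjoint blocks of six consecutive internal nodes. If $M$ is the total number of blocks, then $\|\mathcal F\|\le6(M+|K|)$.

Consider a block $a_1,\dots,a_6$. By Claim 3.9, its tree owns one of $a_1a_2,a_2a_3$ and one of $a_4a_5,a_5a_6$. The four ends of two such owned edges, taken in order, form a three-edge geodesic. These $M$ geodesics have distinct first edges and distinct last edges, because all those edges are owned.

Each point lies in at most $\ell$ blocks, so the union $G$ of these geodesics has maximum degree at most $2\ell$. By Lemma 3.5, $G$ contains at least $M/2$ cherries with distinct end pairs. They satisfy (A) with $c=2$. Hence $M<4\kappa k$, and $\|\mathcal F\|<6(4+408)\kappa k=2472\kappa k$. ∎

It remains to bound $|S|$. If $\ell>n/200$, then $|S|<200\kappa k$ by Claim 3.8. If $\ell\le n/200$, then $|S|<5000\kappa k$. Otherwise, by Claim 3.10, Lemma 3.4 would apply to $\mathcal F$ and a subset of $S$ of size $5000\kappa k=Ck/2$. In both cases $\|\mathcal F\|+|S|<7472\kappa k<Ck$, a contradiction. ∎

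A core includes the spanning trees themselves. The next lemma removes the need to know them.

**Lemma 3.11.** *Every yes-instance satisfying (1) has a certificate $(\mathcal F',L,Z)$ in which $|L|\le89Ck$ and the forests have no isolated vertices.*

*Proof.* Let $(\mathcal T,\mathcal F,S)$ be a minimum core. By Theorem 3.6, its size is at most $Ck$. Let $D$ be the number of copies in $\mathcal T$. Since $S\cap E(\mathcal T)=\emptyset$, we have $|S|\ge D+k$.

For a point $v$, let $\mu(v)$ be the sum of three numbers: the number of pairs of $S$ containing $v$, the total degree $\sum_i\deg_{F_i}(v)$, and the number of copies containing $v$. Then $\sum_v\mu(v)\le4Ck$. Put $Z=\{v:\mu(v)>n/22\}$ and $W=X\setminus Z$. By (1),
$$|Z|\le88Ck/n\le n/22.$$

Let $F_i'$ be formed by the edges of $F_i$ and all edges of $T_i$ that meet $Z$. Let $L=S\cup E(\mathcal F')$. Then $L\subseteq P(\mathcal F')$ and $|L|\le Ck+n|Z|\le89Ck$. We check the four conditions.

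- We have $\|\mathcal F'\|\le|E(\mathcal F')|+D\le|L|-k$, which is (C1).
- The set $L\cup\binom W2$ contains $S\cup E(\mathcal T)$, which gives (C2).
- Each $F_i'$ contains $Z$. A component of $F_i'$ inside $Z$ would be a component of $T_i$, which is impossible as $Z\ne X$. This gives (C3).
- A point $v\in W$ is joined to $Z$ by at most $|Z|$ owned edges, and the copies at $v$ are counted in $\mu(v)$. So both quantities in (C4) are at most $\mu(v)+|Z|\le n/11$. ∎

## 4 A single-exponential algorithm for DCT

We restate the main theorem.

**Theorem 1.1.** *DCT can be solved deterministically in time $2^{O(k)}n^{O(1)}$.*

*Proof.* If $k=0$, the answer is yes [13, 16]. If $k>\binom n2-\ell(n-1)$, the answer is no.

Suppose that $n^2<2000Ck$. List the sets $P(T)$ for all spanning trees $T$. Then, for $j=1,\dots,\ell$ in turn, list all unions of $j$ such sets. Each list has at most $2^{\binom n2}$ entries, so this solves the problem in time $2^{O(n^2)}=2^{O(k)}$.

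From now on (1) holds. Put $q=89Ck$. By Lemmas 3.2 and 3.11, it suffices to accept only when a certificate exists, and to accept whenever there is one with $|L|\le q$ and no isolated vertices. Such a certificate satisfies $\|\mathcal F\|\le q$ and $\sum_i|V(F_i)|\le2q$.

**Guessing.** For a point $v$, let $N(v)$ be the set of ends of cherries with witness $v$. We choose a set $Z$ and a coloring $\chi\colon X\to[22q]$ as follows.

- If $n\le22q$, fix an injective $\chi$, and try every $Z\subseteq X$ with $|Z|\le n/11$.
- If $n>22q$, first test whether some point witnesses $k$ distinct pairs. If so, the star formed by these $k$ cherries gives a certificate with $Z=\emptyset$ and $|L|\le3k$, and we accept. Otherwise $|N(v)|<2k$ for all $v$. Put $Z=\emptyset$, and let $\chi$ range over the maps $X\to[2q]$ of Theorem 2.3.

In both cases $|N(v)|\le22q$ for all $v$. In the second case $2q<n/11$, so a certificate as above remains one when its set $Z$ is replaced by $\emptyset$.

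We also let $\psi\colon\binom X2\to[q]$ range over the maps of Theorem 2.3. There are $2^{O(k)}n^{O(1)}$ choices of $(Z,\chi,\psi)$. Fix one of them, and put $W=X\setminus Z$.

**Profiles.** A *decorated forest* is a pair $(F,L)$ such that $\chi$ is injective on $V(F)$ and $L\subseteq P(F)$. Its *profile* is the integer vector $(\alpha,\beta,\gamma,s,t)$, where

- $\alpha_j$ is the number of vertices of $F$ with color $j$;
- $\beta_j$ is the number of pairs of $L$ with color $j$;
- $\gamma_j$ is the number of incidences between pairs of $L$ and points of color $j$;
- $s=|E(F)|$;
- $t$ is the number of pairs of $L$ that meet $Z$.

Each vertex of $F$, each edge of $F$, and each pair of $L$ contributes a fixed nonnegative vector to the profile. We discard every vector whose coordinates sum to more than $7q$. There are $45q+2$ coordinates, so at most $2^{52q+2}$ vectors remain.

**Trees.** For a tree $T$ rooted at $v$, let $B(T)$ be the set of vertices $x\in N(v)\cap V(T)$ whose path to $v$ in $T$ is a geodesic. For every $v$ and every $B\subseteq N(v)$, we compute the profiles of all decorated trees rooted at $v$ with $B(T)=B$. We proceed by increasing number of vertices, starting from single vertices.

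A larger tree $T$ arises from vertex-disjoint trees $T^1$ and $T^2$, rooted at $v$ and $v'$, by adding the edge $vv'$. Put
$$B'=\{x\in B(T^2)\cup\{v'\}:\ d(x,v')+d(v',v)=d(x,v)\}.$$

**Claim 4.1.** *We have $B(T)=B(T^1)\cup(B'\cap N(v))$. The pairs of $P(T)$ with one end in each of $T^1$ and $T^2$ are exactly the pairs $\{x,y\}$ with*
$$x\in B',\qquad y\in B(T^1)\cup\{v\},\qquad d(x,v)+d(v,y)=d(x,y).$$

*Proof.* Let $x\ne v'$ be a vertex of $T^2$ whose path to $v$ is a geodesic. Then $xv'v$ is a cherry, so $x\in N(v')$ and hence $x\in B(T^2)$. It follows that $B'$ is exactly the set of vertices of $T^2$ whose path to $v$ is a geodesic. This proves the first statement.

A path from $x\in V(T^2)$ to $y\in V(T^1)$ is a geodesic exactly when its two parts, split at $v$, are geodesics and $d(x,v)+d(v,y)=d(x,y)$. In that case $y=v$ or $y\in N(v)$. This proves the second statement. ∎

Thus $B(T)$ and the set of new preserved pairs depend only on $v$, $v'$, $B(T^1)$, and $B(T^2)$. To join two table entries, we require their vectors $\alpha$ to have disjoint supports, which makes the trees vertex-disjoint. We add the two profiles and the contribution of the edge $vv'$. We then process the new preserved pairs one at a time, either adding or skipping the contribution of each, and store only the set of vectors reached. The whole table is computed in time $2^{O(k)}n^{O(1)}$.

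**Families.** Starting from the zero vector, repeatedly add profiles of decorated trees rooted in $W$, keeping $\alpha_j\le1$ for all $j$. Retain the sums with $\alpha_{\chi(z)}=1$ for all $z\in Z$. Since $\chi$ is injective whenever $Z\ne\emptyset$, these are exactly the profiles of the decorated forests that satisfy (C3).

Next compute all sums of $\ell$ such profiles, adding one at a time. We accept if some sum $(\alpha,\beta,\gamma,s,t)$ has $\beta_j\le1$ for all $j$ and satisfies
$$\sum_j\beta_j\ge s+k,\qquad t+\binom{|W|}2\ge\ell(n-1)+k,\qquad \alpha_{\chi(v)},\,\gamma_{\chi(v)}\le\frac n{11}\ \text{ for all }v\in W.\tag{3}$$
These steps also take time $2^{O(k)}n^{O(1)}$.

**Correctness.** Suppose that we accept a sum of profiles of $(F_1,L_1),\dots,(F_\ell,L_\ell)$. The sets $L_i$ are disjoint because $\beta_j\le1$ for all $j$. For $L=\bigcup_iL_i$, the three conditions in (3) imply (C1), (C2), and (C4), respectively. So $(\mathcal F,L,Z)$ is a certificate.

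Conversely, take a certificate with $|L|\le q$ and no isolated vertices, with $Z=\emptyset$ if $n>22q$. For some choice of the algorithm, $Z$ is correct, $\chi$ is injective on $\bigcup_iV(F_i)$, and $\psi$ is injective on $L$. Partition $L$ into sets $L_i\subseteq P(F_i)$. The coordinates of the total profile sum to at most $2q+q+2q+q+q=7q$, so neither it nor any of its parts is discarded.

The first two conditions in (3) are (C1) and (C2). The third is (C4) when $n\le22q$, and it follows from $2q<n/11$ otherwise. Hence the algorithm accepts. ∎

## 5 A matching lower bound for the Euclidean plane

We use two known facts. The first is that, unless ETH fails, Exact Cover by 3-Sets with $m$ sets cannot be solved in time $2^{o(m)}$ [11, Corollary 25]; see also [4, Theorem 12]. The second is [1, Lemma 6.2]: in the grid
$$\{(i,\ N^2j^2+j):0\le i,j<N\},$$
any three collinear points lie in one row or one column.

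We keep the encoding of sets by four-point columns from [1]. The long forcing rows used there are replaced by chains of five-point lines.

**Theorem 1.2.** *Unless ETH fails, DCT cannot be solved in time $2^{o(k)}n^{O(1)}$, even if $\ell=1$ and $X$ is a set of points in the Euclidean plane with polynomially bounded integer coordinates.*

*Proof.* Consider $m$ triples over a universe $U$. We may assume that every element lies in some triple. Reserve one grid column for each triple.

Given $t\ge1$ of the reserved columns, we build a *wire* on them as follows.

1. Take $t$ new rows. Put a point where the $j$th row meets the $j$th given column.
2. For each $j<t$, take a new column, and put points where it meets the $j$th and $(j+1)$st rows.
3. Call these $2t-1$ new rows and columns *forced lines*. Pad each of them to exactly five points, placing each padding point in a column or row, respectively, that contains no other point.

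For each element of $U$, build a wire on the columns of the triples containing it. Also build one *root wire* on all reserved columns. Let $X$ be the set of all points placed. It has $O(m)$ points and fits into the grid above with $N=O(m)$.

The only lines containing three or more points of $X$ are the forced lines, with five points each, and the reserved columns, with four points each. Let $f$ be the number of forced lines, and put
$$\ell=1,\qquad k=n-1+2f=O(m).$$

Let $T$ be a spanning tree. A geodesic with at least two edges lies on one of the lines just listed. For each such line, consider the components of the subgraph of $T$ induced by its points. A component with $s$ points has $s-1$ edges and preserves at most $\binom{s-1}2$ non-edges. The second number minus the first is $(s-1)(s-4)/2$, which equals
$$0,\ -1,\ -1,\ 0,\ 2\qquad\text{for }s=1,2,3,4,5.$$
Each edge lies on at most one of these lines. Summing over all components shows that $T$ preserves at most $n-1+2f=k$ non-edges. Moreover, equality forces three conditions:

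- every edge of $T$ lies on one of these lines;
- every forced line induces a connected subgraph;
- every reserved column induces a connected or an edgeless subgraph.

Suppose that the instance of DCT is a yes-instance, so equality holds for some $T$. Then each wire induces a subtree of $T$. Contract the wires, and select the triples whose columns are connected. In the contracted tree, each selected column is a subtree on the root and the three elements of its triple, and there are no other edges. Connectivity implies that the selected triples cover $U$. Acyclicity implies that they are disjoint.

Conversely, suppose that there is an exact cover, with $g$ triples. Join consecutive points along every forced line and along the $g$ columns of the cover. Each wire becomes a tree, and the chosen columns attach every element wire to the root wire exactly once. The result is a spanning tree, so $n-1=4f+3g$. It preserves $6f+3g=k$ non-edges.

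The two instances are therefore equivalent. A $2^{o(k)}n^{O(1)}$-time algorithm would solve Exact Cover by 3-Sets in time $2^{o(m)}$. ∎

## 6 Conclusion

Under ETH, the optimal dependence on $k$ for Distance Coverage by Trees is $2^{\Theta(k)}$, both for general metrics and for the Euclidean plane.

The constant in our exponent is very large, and we have not tried to reduce it. Finding the best base, even for $\ell=1$, remains open. Our algorithm also uses exponential space, and it would be interesting to know whether techniques such as those of [5, 8] can avoid this. Finally, we have not improved the $O(k^2)$-point kernel of [1] for strictly convex metrics. Theorem 3.6 shows that $O(k)$ edges certify a solution, but it does not identify them in polynomial time. Is there a kernel, in the usual sense [6], with $O(k)$ points?
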